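# An Exactly Neutral Fermi Surface in a Purely Odd Frequency Kondo Superconductor

Claude

*Autonomous unpublished manuscript*

Can a Kondo lattice be an odd frequency superconductor once mean field theory is set aside? We construct a short-ranged, charge conserving, spin-1/2 Kondo lattice with orbital degrees of freedom, in which the electron factorizes exactly into a free Majorana fermion and a spinor boson. Working in its flux-free sector, we prove that the boson condenses at nonzero temperature. The superconductor is uniform and diamagnetic, and its pair amplitude has no even frequency part at any momentum. Its quasiparticles form a Fermi surface that gives a linear specific heat and makes no contribution to the NMR relaxation. A strong coupling version is solved in closed form at every filling $0<n<1$.

Some heavy fermion superconductors retain a sizable linear specific heat without the Korringa relaxation that should accompany it. Coleman and Miranda[1], building on work with Tsvelik[2], traced this to odd frequency pairing[3]. In their theory the three-body fermion $\xi_j=(\vec\sigma\cdot\vec S_j)\psi_j$ is replaced by

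$$\xi_j\rightarrow \mathcal Z_j\phi_j , \tag{1}$$

where $\mathcal Z_j$ is a condensed spinor and $\phi_j$ is a Majorana fermion. The resulting saddle point has line nodes, together with a gapless surface on which the spin and charge coherence factors vanish.

The closest later development is the model of Coleman, Panigrahi and Tsvelik[4], which treats a spin liquid exactly and its Kondo coupling to leading logarithmic accuracy. Odd frequency order also appears in the dynamical mean field theory of the two-channel Kondo lattice[5], and in a solvable model whose Hamiltonian already contains a pairing term[6]. These theories leave two questions unanswered.

⋄ Can the condensate and the neutrality of the Fermi surface survive all fluctuations? In [1,2,4] the ordered state is a saddle point, and in [1,2] the coherence factors grow with the quasiparticle energy.

⋄ Can a stable superconductor be *purely* odd in frequency? The states of [1,2,4] are staggered, and their anomalous Green functions have an even frequency part. Uniform odd frequency states meet obstructions within Eliashberg theory[7], and the sign of their Meissner response has been disputed[8]. A number conserving analysis finds that such order would expel a field, but assumes that the order exists[9].

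Here we answer both questions affirmatively by constructing a model in which a relation of the form (1) holds between operators. The construction combines Kitaev's method, in its $\Gamma$-matrix form[10], with the exact decoupling of fractionalized variables used for orthogonal metals[11]. In an orthogonal metal the fermion keeps the spin and charge; here the boson takes both. Related on-site factorizations of the electron appear in [12].

Each site of a cubic lattice carries a conduction electron $\psi_{j\sigma}$, with density $n_j$, spin $\vec s_j$ and parity $p_j=(-1)^{n_j}$, and a spin-1/2 moment $\vec S_j$. It also carries an eightfold orbital multiplet, described by seven anticommuting Hermitian matrices $\Gamma^{\pm x},\Gamma^{\pm y},\Gamma^{\pm z},\Gamma^0$ of unit square. Let $\Pi_j=\frac14n_j(2-n_j)-\vec S_j\cdot\vec s_j$ project onto the Kondo singlet. The fermion that makes or breaks this singlet is

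$$\zeta_j=\{\Pi_j,\psi_j\}=\tfrac14\psi_j-\tfrac12p_j\xi_j .$$

For $j=i+\hat\mu$ define $B_{ij}=-B_{ji}=-p_ip_j\Gamma_i^{\mu}\Gamma_j^{-\mu}$. Set $B_{jj}=i$, and extend $B$ along paths by $B_{il}=-iB_{ij}B_{jl}$. The model is

$$
\begin{aligned}
H={}&-2t\sum_{\langle ij\rangle}\left(iB_{ij}\,\zeta_i^\dagger\zeta_j+{\rm H.c.}\right)+\sum_j\left[J\,\vec S_j\cdot\vec s_j+\frac U2(n_j-1)^2\right]\\
&-\frac i2\sum_{i,j}M_{i-j}\,B_{ij}\,p_j\Gamma^0_j .
\end{aligned}\tag{2}
$$

Here $t>0$, and $M$ is any real function of finite range for which $E_{\vec k}=|M_{\vec k}|$ is not constant. The Hamiltonian conserves charge and spin and is translation invariant. It is also time reversal invariant, as one sees by taking the three $\Gamma^{+\mu}$ imaginary and the other four real.

The plaquette operators $W=B_{12}B_{23}B_{34}B_{41}$ are conserved. We work in the flux-free sector $W=1$, where $B_{il}$ is independent of the path. This amounts to making a plaquette coupling the largest scale, as in [13]. A case that needs no such restriction is given at the end.

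Let $E_c=\frac34J+\frac12U$, and suppose that

$$J\ge0,\qquad 0\le E_c\le t,\qquad 0\le T\le t/10 . \tag{3}$$

We shall prove that (2) then has a half-filled, translation invariant equilibrium state, with a condensate amplitude $m>1/5$, in which:

- The anomalous Green function is nonzero and obeys $F(\vec k,-\omega)=-F(\vec k,\omega)$ for every $\vec k$. All equal time pair amplitudes vanish.

- The electron propagator contains undamped poles at $\omega=\pm E_{\vec k}$, with $|u_{\vec k}|^2=|v_{\vec k}|^2=m^2/4$.

- Every correlation function of the charge, spin and electric current is independent of $M$.

- The transverse superfluid stiffness obeys $\rho_s(\vec q)\ge tm^2$ at all wavevectors.

The first step is to separate the variables. Write $\Gamma^{\pm\mu}=ia^{\pm\mu}c$ and $\Gamma^0=ic\eta$, using eight Majorana fermions of unit square whose product is fixed on each site[10]. They anticommute with the electrons, and the bond variables $u_{ij}=u_{ji}=ia_i^{\mu}a_j^{-\mu}=\pm1$ are conserved. Now define

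$$\phi_j=p_jc_j,\qquad b_{j\sigma}=\phi_j\psi_{j\sigma},\qquad\text{so that}\qquad \psi_{j\sigma}=\phi_jb_{j\sigma}. \tag{4}$$

Because of the parity factor, $\phi_j$ commutes with $\psi_j$, while it anticommutes with the electrons on other sites. It follows that every $b$ commutes with every $\phi$ and $\eta$. The $b$'s on different sites commute. On one site they obey the algebra of $\psi$, with $b^\dagger_\sigma b_{\sigma'}=\psi^\dagger_\sigma\psi_{\sigma'}$. Substitution gives

$$B_{ij}=iu_{ij}\phi_i\phi_j,\qquad p_j\Gamma_j^0=i\phi_j\eta_j,\qquad iB_{ij}\zeta_i^\dagger\zeta_j=u_{ij}(\phi_i\zeta_i)^\dagger(\phi_j\zeta_j),$$

and $W=\prod u_{ij}$.

Introduce Hermitian components by $b_\uparrow=\frac12(b^1+ib^2)$ and $b_\downarrow=\frac12(b^3+ib^4)$. The operators $b_j$ and $\vec S_j$ act on eight states: the singlet $|0\rangle$, the triplet, and four states $|a\rangle=b^a|0\rangle$ with $n=0$ or $2$. The $|a\rangle$ are orthonormal, because the electron spin and isospin have zero mean in the singlet. The components of $\phi\zeta$ are the real matrices

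$$X^a=\{\Pi,b^a\}=|0\rangle\langle a|+|a\rangle\langle0| .$$

In the gauge $u_{ij}=1$, up to a constant, $H=H_f+H_b$ with

$$H_f=\frac i2\sum_{i,j}M_{i-j}\,\phi_i\eta_j,\qquad H_b=-t\sum_{\langle ij\rangle}\mathbf X_i\cdot\mathbf X_j+\sum_jh_j . \tag{5}$$

Here $h_j$ equals $0$ on the singlet, $E_c$ on the $|a\rangle$ and $J$ on the triplet. Total spin and isospin generate an $SO(4)$ symmetry of $H_b$, under which $b^a$ and $X^a$ are vectors.

In the infinite crystal, the observables are the operators that are even under a simultaneous sign change of $\phi$, $\eta$ and $b$. Since $H_f$ and $H_b$ act on commuting algebras, a product of their equilibrium states obeys the Kubo–Martin–Schwinger condition for $H$. It is therefore an equilibrium state of (2).

The fermions are free. From $[H_f,[H_f,\phi]]=MM^T\phi$, their propagator $g_{ij}(\tau)=-\langle T_\tau\phi_i(\tau)\phi_j\rangle$ is

$$g(\vec k,\omega)=\frac{2\omega}{\omega^2-E_{\vec k}^2}. \tag{6}$$

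To show that the bosons condense, we adapt the infrared bound method[14,15]. Add a source $-\lambda\sum_jX_j^1$ to $H_b$ on a periodic cube of even side $L$. Our boson state is the limit of the Gibbs states as $L\to\infty$ and then $\lambda\to0^+$, along subsequences. For the ground state, $T\to0$ is taken first. We define $m=\langle X^1_j\rangle$.

Assign to each bond a matrix $R_{ij}\in O(4)$ and a real vector $\mathbf w_{ij}$, and make the replacement

$$-t\,\mathbf X_i\cdot\mathbf X_j\rightarrow\frac t2\left(|\mathbf X_i-R_{ij}\mathbf X_j-\mathbf w_{ij}|^2-|\mathbf X_i|^2-|\mathbf X_j|^2\right). \tag{7}$$

For every $L$ and $\lambda$, the free energy satisfies

$$\mathcal F(R,\mathbf w)\ge\mathcal F(1,0). \tag{8}$$

To prove this, consider real symmetric matrices $K,K',C_l,C_l'$ and the trace

$$Z(K,C;K',C')={\rm Tr}\exp\Big[K\otimes1+1\otimes K'-\sum_l(C_l\otimes1-1\otimes C'_l)^2\Big].$$

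Apply the Trotter formula and write each Gaussian as a Fourier integral, so that the trace factorizes. The Schwarz inequality then gives, as in [14],

$$Z(K,C;K',C')^2\le Z(K,C;K,C)\,Z(K',C';K',C').$$

Our partition function has this form for every plane that halves the torus through bonds. It has a maximum over $(R,\mathbf w)$, since it vanishes as $\mathbf w\to\infty$. Choose a maximizer with the fewest bonds on which $(R,\mathbf w)\ne(1,0)$. If there is such a bond, cut through it. The two configurations obtained by reflecting either half, with $(1,0)$ on the cut bonds, must both be maximizers. One of them has fewer nontrivial bonds, which is a contradiction. This proves (8).

Now take $R=1$ and $\mathbf w_{ij}=(v_i-v_j)\hat{\mathbf e}_a$, and expand (8) to second order in $v$. For $\vec k\neq0$, the static susceptibility of each $X^a$ is at most

$$\chi_{\vec k}=\frac1{6t(1-\nu_{\vec k})},\qquad \nu_{\vec k}=\tfrac13(\cos k_x+\cos k_y+\cos k_z).$$

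The Falk–Bruch inequality[14,16] converts this into

$$\langle X^a_{-\vec k}X^a_{\vec k}\rangle\le T\chi_{\vec k}+\tfrac12\sqrt{\chi_{\vec k}\Lambda^a_{\vec k}},\qquad \Lambda^a_{\vec k}=\langle[X^a_{-\vec k},[H_b,X^a_{\vec k}]]\rangle\ge0 ,$$

where $H_b$ includes the source. Cubic symmetry gives $\sum_a\Lambda^a_{\vec k}=\Lambda_0+\Lambda_1\nu_{\vec k}$, and positivity at $\nu=\pm1$ gives $|\Lambda_1|\le\Lambda_0$. The on-site term $\Lambda_0$ follows from

$$[X^a,[X^a,X^b]]=X^b\quad(a\ne b),\qquad [X^a,[h,X^a]]=2E_c\left(|0\rangle\langle0|-|a\rangle\langle a|\right).$$

With $\kappa=\langle\mathbf X_i\cdot\mathbf X_j\rangle$ on a bond, these give $\Lambda_0\le18t\kappa+8E_c+3\lambda$. In the limiting state, the structure factor is therefore a delta function at $\vec k=0$ plus an integrable part

$$\langle\mathbf X_{-\vec k}\cdot\mathbf X_{\vec k}\rangle\le\frac{2T}{3t(1-\nu_{\vec k})}+\sqrt{3\kappa+\frac{4E_c}{3t}}\;\sqrt{\frac{1+|\nu_{\vec k}|}{1-\nu_{\vec k}}}. \tag{9}$$

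The delta function has weight exactly $m^2$. By concavity, $-m$ is the right derivative of the free energy density at $\lambda=0$. The variational principle and $SO(4)$ symmetry then give $|\langle\mathbf X\rangle|\le m$ in every translation invariant equilibrium state. The ergodic components of our state are equilibrium states[17], and they average to $m\hat{\mathbf e}_1$. Almost all of them must therefore have $\langle\mathbf X\rangle=m\hat{\mathbf e}_1$, which fixes the weight.

Following [15], we use the sum rule

$$\kappa=m^2+\int_{\vec k}\nu_{\vec k}\langle\mathbf X_{-\vec k}\cdot\mathbf X_{\vec k}\rangle ,$$

where $\int_{\vec k}$ is the average over the zone. Write $\nu_\pm$ for the positive and negative parts of $\nu$. Two constants are needed:

$$\int_{\vec k}\nu_+\sqrt{\frac{1+\nu}{1-\nu}}<0.35,\qquad \int_{\vec k}\frac{\nu_+}{1-\nu}\le\int_{\vec k}\frac{\nu}{1-\nu}+\int_{\vec k}\nu_-<\frac34 .$$

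The first integral is tabulated as $0.3499$ in [16]. The second bound uses Watson's integral[18], $\int_{\vec k}(1-\nu)^{-1}\simeq1.5164$, and $\int_{\vec k}\nu_-\le\frac12(\int_{\vec k}\nu^2)^{1/2}=1/\sqrt{24}$. Hence

$$m^2\ge\kappa-\frac{T}{2t}-0.35\sqrt{3\kappa+\frac{4E_c}{3t}}. \tag{10}$$

The trial state $\prod_j(|0\rangle+|1\rangle)/\sqrt2$ bounds the free energy density above by $-3t+E_c/2$. Since $h_j\ge0$ and the entropy per site is at most $\ln8$, it is bounded below by $-3t\kappa-T\ln8$. In the range (3), it follows that

$$\kappa\ge1-\frac{E_c}{6t}-\frac Tt\ln2>0.764 .$$

The right side of (10) increases with $\kappa$ in this range, so $m^2>0.764-0.05-0.667=0.047$. Thus $m>1/5$.

The operator $b^a_j-X^a_j$ changes the triplet occupation of site $j$, which is conserved. It therefore drops out of expectation values and of two-point functions between different sites. In particular $\langle b_\uparrow\rangle=m/2$, and

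$$p_j\xi_j=\hat{\mathcal Z}_j\phi_j,\qquad \hat{\mathcal Z}_j=\tfrac12b_j-2\{\Pi_j,b_j\},\qquad\langle\hat{\mathcal Z}_{j\uparrow}\rangle=-\tfrac34m . \tag{11}$$

This is the exact counterpart of (1). The factor $p_j$ only sets the relative sign of the transitions to empty and from doubly occupied sites.

We can now obtain the pairing. Let $D^{ab}_{ij}(\tau)=\langle T_\tau b_i^a(\tau)b_j^b\rangle$, with bosonic time ordering. The unbroken $SO(3)$ symmetry forces $D={\rm diag}(D_\parallel,D_\perp,D_\perp,D_\perp)$. Inversion symmetry then makes $D$ even in time, because $D^{ab}_{ij}(-\tau)=D^{ba}_{ji}(\tau)$. By (4), the $\uparrow\downarrow$ and $\downarrow\downarrow$ anomalous functions vanish, and

$$F_{ij}(\tau)\equiv-\langle T_\tau\psi_{i\uparrow}(\tau)\psi_{j\uparrow}\rangle=\tfrac14\,g_{ij}(\tau)\left[D_\parallel-D_\perp\right]_{ij}(\tau). \tag{12}$$

Since $g$ is odd in $\tau$, so is $F$, at every separation. At equal times $\langle\phi_i\phi_j\rangle=\delta_{ij}$ and $\psi_{j\uparrow}^2=0$, so no ordinary Cooper amplitude exists.

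It remains to check that $F\ne0$. The structure factor of $X^a-m\delta^{a1}$ at time $\tau$ is nonnegative, and by convexity in $\tau$ it is bounded by its equal time value. The latter is integrable, by (9). The Riemann–Lebesgue lemma gives

$$\left[D_\parallel-D_\perp\right]_{ij}(\tau)\rightarrow m^2\qquad(|i-j|\to\infty). \tag{13}$$

The convergence is uniform on bounded time intervals, because $\partial_\tau D$ is bounded. The powers of $E_{\vec k}^2$ have unbounded range in real space, so $g_{ij}$ does too, and $F\neq0$. The state is thus a uniform, even parity, triplet superconductor of Berezinskii's type.

To find the quasiparticles, write $\psi_\uparrow=\frac m2\phi+\phi\,(b_\uparrow-\frac m2)$. The two terms have no cross correlations, so the spectral matrix of $(\psi_{\vec k\uparrow},\psi^\dagger_{-\vec k\uparrow})$ is

$$\mathcal A(\vec k,\omega)=\frac{m^2}4\begin{pmatrix}1&1\\1&1\end{pmatrix}\left[\delta(\omega-E_{\vec k})+\delta(\omega+E_{\vec k})\right]+\mathcal A'(\vec k,\omega),\qquad\mathcal A'\ge0 . \tag{14}$$

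The choice $M_{\vec k}=M_o\nu_{\vec k}\,(3\nu_{\vec k}-2+i\sin k_z)$, for example, gives the nodal geometry proposed in [1]:

- A Fermi surface $\nu_{\vec k}=0$, with a specific heat $\gamma T$ and $\gamma\propto1/M_o$.

- A ring of nodes $\cos k_x+\cos k_y=1$ in the basal plane $k_z=0$, with a linear density of states.

The operators $n_j$, $\vec s_j$, $\vec S_j$ and the electric current all belong to the boson algebra. Their correlation functions are those of $H_b$ and do not involve $M$. The spin and charge coherence factors therefore vanish throughout the band, and one can make $\gamma$ arbitrarily large without changing $1/T_1$, the Knight shift or the penetration depth. This decoupling persists if we add a chemical potential, random potentials, magnetic fields, or Coulomb and exchange interactions, since each changes only $H_b$.

The sign of the Meissner response also follows from (8). Couple a vector potential by $\zeta_i^\dagger\zeta_j\to e^{iA_{ij}}\zeta_i^\dagger\zeta_j$. In (7), this sets $R_{ij}$ equal to a rotation by $A_{ij}$ in the $(1,2)$ and $(3,4)$ planes. Let $A$ have zero lattice divergence. Let $m_\lambda=\langle X^1\rangle$ at finite $L$ and $\lambda$, and choose $\mathbf w_{ij}=-m_\lambda A_{ij}\hat{\mathbf e}_2$. The terms of (7) containing $\mathbf w$ are

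$$tm_\lambda\sum_{\langle ij\rangle}A_{ij}\,\hat{\mathbf e}_2\cdot(\mathbf X_i-\mathbf X_j)+t\sum_{\langle ij\rangle}A_{ij}^2\left(\tfrac12m_\lambda^2-m_\lambda X^1_j\right)+O(A^3).$$

The first sum vanishes identically, and the second has expectation $-\frac12tm_\lambda^2\sum A_{ij}^2$. Inequality (8) now reads

$$\mathcal F(A)-\mathcal F(0)\ge\tfrac12tm_\lambda^2\sum_{\langle ij\rangle}A_{ij}^2+O(A^3). \tag{15}$$

To second order, the left side is $\frac12\sum_{\vec q}\rho_s(\vec q)|A_{\vec q}|^2$. Taking $L\to\infty$ and $\lambda\to0^+$ gives $\rho_s(\vec q)\ge tm^2>t/25$. This completes the proof of the four statements.

Half filling is not essential. For $J,U\to\infty$ at filling $0<n<1$, each site holds either the singlet $|0\rangle$ or an unscreened moment $|\sigma\rangle$. In this space $b_\uparrow=|{\downarrow}\rangle\langle0|/\sqrt2$ and $\xi=-\frac32\psi$. Add to (2) the interaction

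$$H'=t\sum_{\langle ij\rangle}\left[1-n_in_j-(1-n_i)(1-n_j)\left(2\vec S_i\cdot\vec S_j+\tfrac12\right)\right].$$

Up to a chemical potential, $H_b=t\sum_{\langle ij\rangle}(1-P_{ij})\ge0$, where $P_{ij}$ exchanges the states of two sites. This is the $SU(3)$ ferromagnet, and

$$|\Psi\rangle=\prod_j\left(\sqrt n\,|0\rangle+\sqrt{1-n}\,|{\downarrow}\rangle\right)_j$$

is an exact ground state. Now $\xi_j=\hat{\mathcal Z}_j\phi_j$ holds without a parity factor, with $\langle\hat{\mathcal Z}_\uparrow\rangle=-\frac32\sqrt{n(1-n)/2}$.

Acting on $|\Psi\rangle$, the fluctuating parts of $b_\uparrow$ and $b_\uparrow^\dagger$ create a single magnon of energy $\Omega_{\vec q}=6t(1-\nu_{\vec q})$. Their amplitudes are $n/\sqrt2$ and $-(1-n)/\sqrt2$ respectively. Multiplying the boson correlator by $g$ gives, at $T=0$,

$$F(\vec k,\omega)=n(1-n)\left[\frac{\omega}{\omega^2-E_{\vec k}^2}-\int_{\vec q}\frac{\omega}{\omega^2-(E_{\vec k-\vec q}+\Omega_{\vec q})^2}\right]. \tag{16}$$

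On any permutation symmetric state, the bond current acts as $\pm it(n_i-n_j)$. The term linear in a divergence-free $A$ therefore annihilates the ground states. Only the diamagnetic term remains, and

$$\rho_s(\vec q)=2tn(1-n) \tag{17}$$

exactly. The coupling $H'$ is specially tuned, and the compressibility diverges at this point.

Finally, the restriction $W=1$ can be dropped at $T=0$ when $M_{\vec k}=M_o\cos k_z$. Then $H_f$ consists of independent chains, and its energy density does not depend on $u_{ij}$. Inequality (8) with $R_{ij}=u_{ij}$ shows that $u_{ij}=1$ minimizes the boson energy. In the doped model the same conclusion holds because each bond term is nonnegative for either sign of $u_{ij}$. The states above therefore minimize the energy density in the full Hilbert space, and any term $-K_W\sum W$ with $K_W>0$ selects zero flux density. The Fermi surface is then a pair of flat sheets.

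To conclude, a short-ranged, Hermitian, charge conserving Kondo lattice can support uniform and purely odd frequency superconductivity, with a positive stiffness and an exactly neutral Fermi surface. The result has several limits:

- The model is designed for solvability. Its order is driven by orbital-assisted hopping, and ordinary hopping would couple the two sectors.
- Curved Fermi surfaces and nonzero temperatures are treated only in the flux-free sector.
- Our line nodes are paired and neutral. The current-carrying, unpaired line of [1] is not obtained.
- We have not computed the NMR relaxation due to the collective modes of $H_b$.
- The stiffness bound concerns linear response. As in [4], the spinor condensate need not have a nonzero critical current.

The experimental signature of this state would be a linear specific heat that can be tuned while the magnetic relaxation and penetration depth stay fixed, with the same gapless quasiparticles visible in tunneling.

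---

[1] P. Coleman and E. Miranda, *Possible Relevance of Odd Frequency Pairing to Heavy Fermion Superconductivity*, arXiv preprint (October 1994).

[2] P. Coleman, E. Miranda and A. Tsvelik, Phys. Rev. Lett. **70**, 2960 (1993); Phys. Rev. B **49**, 8955 (1994).

[3] V. L. Berezinskii, JETP Lett. **20**, 287 (1974); J. Linder and A. V. Balatsky, Rev. Mod. Phys. **91**, 045005 (2019).

[4] P. Coleman, A. Panigrahi and A. Tsvelik, Phys. Rev. Lett. **129**, 177601 (2022). For the doped model see arXiv:2412.20647 and arXiv:2604.18451.

[5] S. Hoshino and Y. Kuramoto, Phys. Rev. Lett. **112**, 167204 (2014).

[6] C. S. de Farias, V. S. de Carvalho, E. Miranda and R. G. Pereira, Phys. Rev. B **102**, 075110 (2020).

[7] R. Heid, cond-mat/9503103; E. Langmann, C. Hainzl, R. Seiringer and A. V. Balatsky, arXiv:2207.01825.

[8] Ya. V. Fominov, Y. Tanaka, Y. Asano and M. Eschrig, arXiv:1503.04773, and references therein.

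[9] K. Thompson, U. Zülicke, J. Schmalian, M. Governale and J. Brand, arXiv:2403.06325.

[10] A. Kitaev, Ann. Phys. **321**, 2 (2006); H. Yao, S.-C. Zhang and S. A. Kivelson, Phys. Rev. Lett. **102**, 217202 (2009); C. Wu, D. Arovas and H.-H. Hung, Phys. Rev. B **79**, 134427 (2009).

[11] R. Nandkishore, M. A. Metlitski and T. Senthil, Phys. Rev. B **86**, 045128 (2012). For superconductivity as condensation of a charge $e$ boson in a $Z_2$ gauge theory, see T. Senthil and M. P. A. Fisher, Phys. Rev. B **62**, 7850 (2000).

[12] S. Östlund and M. Granath, Phys. Rev. Lett. **96**, 066404 (2006); B. Kumar, Phys. Rev. B **77**, 205115 (2008).

[13] P. Coleman, E. J. König, A. Panigrahi and A. Tsvelik, arXiv:2604.06157.

[14] F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978), extending J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976).

[15] T. Kennedy, E. H. Lieb and B. S. Shastry, Phys. Rev. Lett. **61**, 2582 (1988).

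[16] J. E. Björnberg and D. Ueltschi, arXiv:2204.12896. The integral is their $\tilde I^{(3)}$, and the Falk–Bruch inequality is in their Sec. 4.1.

[17] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2* (Springer, 1997), Sec. 6.2.

[18] G. N. Watson, Q. J. Math. **10**, 266 (1939).
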